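\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{fact}[lemma]{Fact}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbf{E}}
\newcommand{\boxedtext}[1]{\par\medskip\noindent
  \fbox{\begin{minipage}{\dimexpr\textwidth-2\fboxsep-2\fboxrule\relax}#1\end{minipage}}\par\medskip}

\title{A Simple Way Past Two-Thirds\\ For Random-Order Streaming Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit maximum matching when the edges of a general $n$-vertex graph are read once, in a
uniformly random order. Assadi and Behnezhad [ICALP'21] showed that $O(n\log n)$ space suffices for
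a $(2/3+\eps_0)$-approximation with high probability, where $\eps_0\approx 10^{-14}$.

\medskip
We give a short, self-contained proof of their theorem, for any constant $\eps_0<5/96$. The
algorithm runs Bernstein's sparsifier on about $9/16$ of the stream, and from then on keeps an edge
exactly when it increases the maximum matching size of the stored graph. The analysis rests on
Vizing's theorem and on minimizing four quadratics in one variable.
\end{abstract}

\section{Introduction}

A matching is a set of edges no two of which share a vertex. Finding a large one with little memory
is a basic problem in the \emph{semi-streaming} model~\cite{FKMSZ05}.

\begin{definition}
A semi-streaming matching algorithm knows the $n$ vertices of a simple graph $G$, reads each of its
$m$ edges once, and then reports a matching of $G$. Its memory is limited to
$n\cdot\mathrm{polylog}(n)$ words of $\Theta(\log n)$ bits.
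\end{definition}

If an adversary orders the edges, the ratio $1/2$ of the greedy algorithm is optimal~\cite{AJX26}.
More is possible on \textbf{random-order streams}, as Konrad, Magniez, and Mathieu first
showed~\cite{KMM12}. Bernstein~\cite{Ber20} came arbitrarily close to $2/3$ in $O(n\log n)$ space,
and Assadi and Behnezhad~\cite{AB21} reached $2/3+\eps_0$, with $\eps_0\approx10^{-14}$, in the same
space.

Very recently, Farhadi, Hajiaghayi, and Mahdavi~\cite{FHM26} obtained a $(1-\eps)$-approximation,
even for weighted graphs, with a space bound of $n(\log n)^{C_\eps}$. Their proof combines local
algorithms, a regularized dual, and estimates of subgraph counts in a partly unseen graph. They also
report that the first version of their paper gave a deterministic $0.71295$-approximation using
``historical deletion bounds''; we know that version only through this report.

\subsection{Our Contributions}

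Our contribution is a short proof of the main theorem of~\cite{AB21}, with a better constant.

\boxedtext{
\begin{theorem}[Main Result]\label{thm:main}
For every constant $\delta>0$, one pass over a random-order stream of the edges of an $n$-vertex
graph suffices to find, with high probability, a $(\frac{23}{32}-\delta)$-approximate maximum
matching in $O(n\log n)$ space.
\end{theorem}}

As $\frac{23}{32}=\frac23+\frac5{96}=0.71875$, this gives the theorem of~\cite{AB21} for every
$\eps_0<5/96$. The ratio is of course weaker than the $1-\eps$ of~\cite{FHM26}. The proof takes no
result about streaming or matching sparsifiers as a black box. It uses only the textbook facts in
Section~\ref{sec:tools}.

\subsection{Overview of Techniques}

\paragraph{Prior work.}
Bernstein's algorithm~\cite{Ber20} builds on the edge-degree constrained subgraphs of Bernstein and
Stein~\cite{BS15,BS16}. From a short prefix it extracts a graph $H$ in which the degrees at the two
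ends of each edge sum to at most about $\beta$, a large constant. It then stores every later edge
whose degree sum in $H$ is below $\beta$. These edges are called \emph{underfull}, and there are few
of them.

To pass $2/3$, Assadi and Behnezhad~\cite{AB21} prove that either this algorithm already does so or
$H$ alone has a nearly $2/3$-approximate matching. They establish this dichotomy for bipartite
graphs, transfer it to general graphs by the Lov\'asz Local Lemma, and handle its second case by
collecting augmenting paths of length at most five.

\paragraph{Our work.}
We need neither the dichotomy, nor a reduction to bipartite graphs, nor a count of short augmenting
paths. We store underfull edges only up to time $9/16$. After that we keep an edge if it increases
the matching number of the stored graph. This rule guarantees that an edge of the optimum arriving
late is worth $1/2$, while an edge that we have stored is worth $1$ (Lemma~\ref{lem:greedy}).

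Let $y_v=\deg_H(v)/\beta$. By Vizing's theorem, $H$ has a matching of size about
$|H|/\beta\gtrsim\sum_v y_v^2$. The key point is that this bound survives if each vertex $v$ is
available to $H$ only with probability about $y_v$ (Theorem~\ref{thm:survive}). An optimal edge $uv$
thus earns $y_u^2+y_v^2$ by lending its endpoints to $H$ with probability $\max\{y_u,y_v\}$. We let
it lend them at the arrival times at which it is worth the least, and collect its worth otherwise.
The two earnings always add up to nearly $23/32$ or more (Lemma~\ref{lem:edge}).

Several ingredients are borrowed. The construction of $H$ and its analysis are
Bernstein's~\cite{Ber20}. Reserving the end of the stream for augmentation, with a binomially
distributed cutoff, follows~\cite{AB21}, where sums of squared degrees also appear.
Lemma~\ref{lem:greedy} adapts the folklore analysis of maximal matchings. The closest precedent for
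Theorem~\ref{thm:survive} is the work of Azarmehr and Behnezhad~\cite{AzB23} on communication
complexity. They commit to a random part of an optimal matching, reweight the other edges by their
inverse survival probabilities, and discard overloaded vertices. They commit to all optimal edges
with the same probability; we choose the probability from the degrees and tie the choice to the
arrival time.

\section{Notation and Preliminaries}

\paragraph{General notation.}
Subgraphs are identified with their edge sets. We write $\mu(F)$ for the size of a maximum matching
of $F$, and $F-S$ for the graph left after deleting a vertex set $S$. The vertices covered by a
matching $M$ form the set $V(M)$.

\paragraph{Random-order streams.}
All $m!$ orders of the edges are equally likely. As in~\cite{AB21}, the algorithm is given $m$;
Remark~\ref{rem:m} removes this assumption at no asymptotic cost.

\subsection{Preliminaries}\label{sec:tools}

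\paragraph{Probabilistic tools.}
Besides Chebyshev's inequality, we use two tail bounds. In both, $a>0$.

\begin{proposition}[Hoeffding~\cite{Hoe63}]\label{prop:hoeffding}
Fix $r$ edges and at most $qm$ positions of the stream. The probability that at least $qr+a$ of
these edges land in these positions is at most $\exp(-2a^2/r)$.
\end{proposition}

\begin{proposition}[McDiarmid~\cite{McD89}]\label{prop:mcdiarmid}
Let $Z$ be a function of $r$ independent random variables that changes by at most $c$ when one of
them changes. Then $\Pr[Z\le \E Z-a]\le\exp(-2a^2/(c^2r))$.
\end{proposition}

\paragraph{Matchings.}
The first fact below follows by taking the largest class in an edge coloring with at most $D+1$
colors. The second holds because flipping an augmenting path never uncovers a vertex.

\begin{fact}[Vizing~\cite{Viz64}]\label{fact:vizing}
A simple graph $J$ with all degrees at most $D$ has $\mu(J)\ge |J|/(D+1)$.
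\end{fact}

\begin{fact}[Berge~\cite{Ber57}]\label{fact:berge}
For every matching $M$ of a graph, some maximum matching covers $V(M)$.
\end{fact}

\subsection{Bernstein's Algorithm}

\begin{definition}[Parameters]
Fix a constant $\eps\le 1/20$ such that $1/\eps$ is a positive integer, and set
\[
\beta:=\eps^{-5},\qquad k:=2\beta^2n,\qquad L:=10\,\eps^{-1}k\ln n=O(n\log n).
\]
Given a subgraph $H$, let $y_v:=\deg_H(v)/\beta$. An edge $uv\notin H$ is \emph{underfull} if
$\deg_H(u)+\deg_H(v)<\beta$. An edge $uv\in H$ is \emph{overfull} if
$\deg_H(u)+\deg_H(v)>\beta+1$.
\end{definition}

If $m\le L$, we store the whole graph and solve the problem exactly. So assume $m>L$. The vertices
of a maximum matching touch every edge, and hence
\begin{equation}\label{eq:mu}
\mu(G)\ge \frac{m}{2n}\ge 14\,\eps^{-2}\ln n .
\end{equation}

\boxedtext{
\textbf{Algorithm 1.} The first phase of Bernstein's algorithm~\cite{Ber20}.

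\smallskip
Start with $H=\emptyset$ and read the stream in blocks of $\ell:=\lfloor\eps m/k\rfloor$ edges.
Whenever the arriving edge is underfull, insert it into $H$, and then delete overfull edges one at a
time until none is left. Stop after the first block in which nothing is inserted.}

\begin{lemma}[cf.~{\cite[Lemma~4.1]{Ber20}}]\label{lem:phase1}
Algorithm~1 reads at most $\eps m$ edges. The resulting graph $H$ has maximum degree at most $\beta$
and no overfull edge. With probability at least $1-n^{-3}$, at most $L$ unread edges are underfull.
\end{lemma}

\begin{proof}
An insertion only touches vertices of degree below $\beta$, so no degree ever exceeds $\beta$, and
overfull edges are removed by construction. Consider
\[
\Phi:=(2\beta+1)|H|-\sum_v\deg_H(v)^2 .
\]
Let $d$ be the degree sum of an edge just before it is inserted or deleted. An insertion has
$d\le\beta-1$ and raises $\Phi$ by $2\beta-1-2d\ge1$. A deletion has $d\ge\beta+2$ and raises $\Phi$
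by $2d-2\beta-3\ge1$. Initially $\Phi=0$, and always $\Phi\le(2\beta+1)\beta n/2<k$. So there are
fewer than $k$ insertions, and at most $k$ blocks are read.

Condition on the stream up to the start of a block, and suppose that more than $L$ unread edges are
underfull at that moment. The algorithm stops after this block only if the block misses all of them.
Since $\ell\ge\eps m/(2k)$, this has probability at most $(1-L/m)^\ell\le e^{-L\ell/m}\le n^{-5}$.
The last block does not change $H$, so a union bound over the at most $n^2$ blocks finishes the
proof.
\end{proof}

\section{A Matching That Survives Vertex Deletions}

In this section we show that $H$ keeps a large matching after many of its vertices are deleted at
random, provided that each vertex stays with probability at least its normalized degree.

\begin{theorem}\label{thm:survive}
Let $H$ have maximum degree at most $\beta$ and no overfull edge, and let $M$ be a matching that
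shares no edge with $H$. Form $N\subseteq M$ by leaving out each $e=uv\in M$ independently with
probability $p_e\ge\max\{y_u,y_v,\eps\}$. Then
\[
\E\,\mu\bigl(H-V(N)\bigr)\ \ge\ (1-7\eps)\sum_v y_v^2 .
\]
\end{theorem}

\begin{proof}
We thin $H-V(N)$ until almost all of its edges have endpoints of degree at most about
$\Delta:=\eps^2\beta=\eps^{-3}$, and then apply Vizing's theorem.

Let $p_v:=\Pr[v\notin V(N)]$, so that $p_v\ge\max\{y_v,\eps\}$ for every vertex $v$. Form $J$ by
keeping each edge $uv$ of $H-V(N)$ independently with probability $\eps^2/(p_up_v)\le1$. The
endpoints of an edge of $H$ are not partners in $M$, so they survive independently. Therefore each
edge of $H$ lies in $J$ with probability exactly $\eps^2$.

Fix $uv\in H$ and condition on $uv\in J$. Let $X$ count the edges $ux\in J$ such that $x$ is neither
$v$ nor the partner of $v$ in $M$. Then $\deg_J(u)\le X+2$. Each such edge $ux$ of $H$ is in $J$
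with conditional probability $p_x\cdot\eps^2/(p_up_x)=\eps^2/p_u$, and so
\[
\E X\le \deg_H(u)\cdot\eps^2/p_u\le\Delta .
\]
Grouping together the vertices $x$ that are partners in $M$ writes $X$ as a sum of independent
variables with values in $[0,2]$. Hence $\mathrm{Var}(X)\le2\,\E X\le2\Delta$. By Chebyshev's
inequality, $\deg_J(u)$ exceeds $D:=(1+\eps)\Delta+2$ with conditional probability at most
$2\Delta/(\eps\Delta)^2=2\eps$. The same holds for $v$.

Let $J'$ consist of the edges of $J$ whose endpoints both have degree at most $D$ in $J$. We have
shown that $\E|J'|\ge(1-4\eps)\eps^2|H|$. As $D+1\le(1+2\eps)\Delta$, Fact~\ref{fact:vizing} gives
\[
\E\,\mu\bigl(H-V(N)\bigr)\ \ge\ \frac{\E|J'|}{D+1}\ \ge\ (1-6\eps)\frac{|H|}{\beta}.
\]
Finally, since no edge is overfull,
\[
\beta^2\sum_v y_v^2=\sum_{uv\in H}\bigl(\deg_H(u)+\deg_H(v)\bigr)\le(\beta+1)|H| .
\]
Thus $|H|/\beta\ge(1-\eps)\sum_vy_v^2$, and the theorem follows.
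\end{proof}

\section{A Simpler Algorithm via Greedy Augmentation}

We now state the algorithm and prove Theorem~\ref{thm:main}.

\subsection{The Algorithm}

\boxedtext{
\textbf{Algorithm 2.} A random-order streaming algorithm with ratio close to $23/32$.

\smallskip
\textbf{Parameter:} $s:=9/16$.
\begin{enumerate}
\item[(1)] \textbf{Phase I.} Run Algorithm~1. The graph $H$ is fixed from now on. Set $F\gets H$.
Draw $\tau$ from the binomial distribution with parameters $m'$ and $s$, where $m'$ is the number of
unread edges.
\item[(2)] \textbf{Phase II.} Add to $F$ each of the next $\tau$ edges that is underfull with
respect to $H$.
\item[(3)] \textbf{Phase III.} For each remaining edge $e$, add $e$ to $F$ if $\mu(F+e)>\mu(F)$.
\item[(4)] Output a maximum matching of $F$.
\end{enumerate}}

\subsection*{Space Complexity}

By Lemma~\ref{lem:phase1}, Phase~I stores at most $\beta n/2$ edges, and Phase~II adds at most $L$
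with probability at least $1-n^{-3}$. Phase~III adds at most $n/2$, since each addition increases
$\mu(F)$. Drawing $\tau$ takes only counters, and maximum matchings can be computed in linear space.
The total is $O(n\log n)$ words.

\subsection*{Analysis of Approximation Ratio}

Fix a maximum matching of $G$, and let $M$ be the part of it that arrives after Phase~I. That phase
lies within the first $\eps m$ positions. By Proposition~\ref{prop:hoeffding} and~\eqref{eq:mu},
with probability at least $1-n^{-3}$,
\begin{equation}\label{eq:M}
|M|\ge(1-2\eps)\mu(G).
\end{equation}
Condition on any outcome of Algorithm~1 for which~\eqref{eq:M} holds. This fixes $H$, the values
$y_v$, the matching $M$, and the set of underfull edges. Note that $M$ shares no edge with $H$.

The unread edges are still in uniformly random order. We generate this order by giving them
independent uniform \emph{times} $t_e\in[0,1]$ and sorting. The number of times that are at most $s$
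is binomial and independent of the order, so we may take it to be $\tau$. An edge $e$ then falls in
Phase~II if $t_e\le s$, and in Phase~III otherwise. Define the \emph{worth} of $e\in M$ by
\[
w_e:=\begin{cases}
1 & \text{if $t_e\le s$ and $e$ is underfull,}\\
0 & \text{if $t_e\le s$ and $e$ is not underfull,}\\
1/2 & \text{if $t_e>s$.}
\end{cases}
\]
The following lemma, proved in Section~\ref{sec:greedy}, justifies the name. Here $F$ is the final
stored graph.

\begin{lemma}\label{lem:greedy}
Every $N\subseteq M$ satisfies $\mu(F)\ge\mu\bigl(H-V(N)\bigr)+\sum_{e\in N}w_e$.
\end{lemma}

We choose $N$ as follows. For $e=uv\in M$, let $p_e:=\max\{y_u,y_v,\eps\}$. We leave $e$ out of $N$
on the $p_e$ fraction of times at which it is worth the least:
\[
N:=\{e\in M:\ e\text{ is underfull and }t_e\le1-p_e\}\ \cup\
   \{e\in M:\ e\text{ is not underfull and }t_e\ge p_e\}.
\]
Let $g_e:=\E[w_e\cdot\mathbf 1_{e\in N}]$. The next lemma is proved in Section~\ref{sec:edge}.

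\begin{lemma}\label{lem:edge}
Every $e=uv\in M$ satisfies $y_u^2+y_v^2+g_e\ge\frac{23}{32}-\eps$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $Z:=\mu(H-V(N))+\sum_{e\in N}w_e$. Each $e\in M$ is left out of $N$ independently with
probability $p_e$, so Theorem~\ref{thm:survive} applies. Together with Lemma~\ref{lem:edge}
and~\eqref{eq:M}, it gives
\[
\E Z\ \ge\ (1-7\eps)\sum_{e=uv\in M}\bigl(y_u^2+y_v^2+g_e\bigr)
\ \ge\ \Bigl(\frac{23}{32}-8\eps\Bigr)|M|\ \ge\ \Bigl(\frac{23}{32}-10\eps\Bigr)\mu(G).
\]
The variable $Z$ is a function of the $|M|\le\mu(G)$ independent times $(t_e)_{e\in M}$. Changing
one of them changes the first term of $Z$ by at most $2$ and the second by at most $1$. By
Proposition~\ref{prop:mcdiarmid} and~\eqref{eq:mu},
\[
\Pr\bigl[Z\le\E Z-\eps\mu(G)\bigr]\le\exp\bigl(-2\eps^2\mu(G)/9\bigr)\le n^{-3}.
\]
By Lemma~\ref{lem:greedy}, $\mu(F)\ge Z$. So with probability at least $1-3n^{-3}$ overall, the
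space bound holds and the output has size at least $(\frac{23}{32}-11\eps)\mu(G)$. Take
$\eps\le\delta/11$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:greedy}}\label{sec:greedy}

We first observe that $\mu(F+e)=\mu(F)$ for every edge $e$ of Phase~III. This is trivial if $e$ was
kept. Otherwise, let $F'$ be the stored graph when $e$ was rejected, and let $j$ be the number of
edges kept afterwards. Each of these raised the matching number by one, so
\[
\mu(F+e)\le\mu(F'+e)+j=\mu(F')+j=\mu(F).
\]

Let $M_1$ consist of a maximum matching of $H-V(N)$ and the edges of $N$ of worth $1$. This is a
matching in $F$. Let $M_2$ be the set of edges of $N$ of worth $1/2$. They arrive in Phase~III and
avoid $V(M_1)$. By Fact~\ref{fact:berge}, some maximum matching $M'$ of $F$ covers $V(M_1)$, along
with exactly $2(\mu(F)-|M_1|)$ other vertices. Every $e\in M_2$ contains one of these other
vertices, or else $M'+e$ would be a matching and $\mu(F+e)>\mu(F)$. The edges of $M_2$ are disjoint,
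so $|M_2|\le2(\mu(F)-|M_1|)$. That is, $\mu(F)\ge|M_1|+|M_2|/2$, as claimed. \qed

\subsection{Proof of Lemma~\ref{lem:edge}}\label{sec:edge}

Write $p=p_e$ and recall that $s=9/16$.

\paragraph{When $e$ is underfull.}
We have $y_u^2+y_v^2\ge p^2-\eps$. The edge is in $N$ for $t_e\in[0,1-p]$, and it is worth $1$ up to
time $s$ and $1/2$ afterwards. So $g_e=\min\{1-p,\ (1-p+s)/2\}$. It remains to note that
\[
p^2+(1-p)=\Bigl(p-\frac12\Bigr)^2+\frac34,
\qquad
p^2+\frac{1-p+s}{2}=\Bigl(p-\frac14\Bigr)^2+\frac{23}{32}.
\]

\paragraph{When $e$ is not underfull.}
Now $y_u+y_v\ge1$, so $p=\max\{y_u,y_v\}$ and $y_u^2+y_v^2\ge p^2+(1-p)^2$. The edge is in $N$ for
$t_e\in[p,1]$, and it is worth $0$ up to time $s$ and $1/2$ afterwards. So
$g_e=\frac12\min\{1-p,\ 1-s\}$. It remains to note that
\begin{align*}
p^2+(1-p)^2+\frac{1-p}{2}&=2\Bigl(p-\frac58\Bigr)^2+\frac{23}{32},\\
p^2+(1-p)^2+\frac{1-s}{2}&=2\Bigl(p-\frac12\Bigr)^2+\frac{23}{32}.
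\end{align*}
All four expressions are at least $23/32$, which proves the lemma. \qed

\begin{remark}[Unknown stream length]\label{rem:m}
The usual geometric guessing of $m$ costs only a constant factor here. Store the first
$\lfloor L\rfloor$ edges, which settles the case $m\le L$. For each guess
$h=\lceil(1+\eps)^i\rceil$, $i\ge0$, run a copy of the algorithm on positions
$\lfloor\eps h\rfloor+1,\dots,h$, and abort it if its Phase~II stores more than $L$ edges. Retain
the largest matching output so far. Only $O(\eps^{-1}\log(1/\eps))$ copies are active at once, so the
space remains $O(n\log n)$.

The copy with the largest $h\le m$ misses at most $2\eps m$ positions. If $m>L$, then by
Proposition~\ref{prop:hoeffding} and~\eqref{eq:mu} its input has a matching of size at least
$(1-3\eps)\mu(G)$ with probability at least $1-n^{-3}$. Given its edge set, this input is in
uniformly random order. The analysis above thus applies to it and yields the ratio
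$\frac{23}{32}-14\eps$.
\end{remark}

\end{document}
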